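# Dark energy from quantum vacuum fluctuations without a cut-off

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mean curvature produced by the vacuum fluctuations of the stress-energy tensor is calculated to second order in Newton's constant $G$, using all components of the Einstein equation and a gauge-invariant average. It is determined by one scalar correlation function, $W(r)$. The curvature is finite if $\int_0^\infty W r\,dr$ converges and two sum rules hold, and under a weak regularity assumption only then. When finite it is exactly that of a cosmological constant, with density $-\pi G\int_0^\infty W r\,dr$. This replaces a formula of Santos, whose integral is shown to diverge. Any field theory that obeys a mild infrared condition, whether interacting or not, can be made to give a finite density of any prescribed value by adding heavy free fields of positive norm. An explicit model with lightest mass $m$ gives $21(\ln 2)^2Gm^6/(128\pi^3)$.

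**Keywords** Dark energy. Vacuum fluctuations. Sum rules

## 1. Introduction

On large scales the observed universe is well described by a spatially flat Friedmann–Robertson–Walker metric, whose scale factor obeys

$$
\left(\frac{\dot a}{a}\right)^2=\frac{8\pi G}{3}(\rho_{mat}+\rho_{DE}),\qquad 
\frac{\ddot a}{a}=\frac{8\pi G}{3}\left(\rho_{DE}-\tfrac12\rho_{mat}\right). \tag{1}
$$

Here $\rho_{mat}$ is the density of cold matter and $\rho_{DE}\simeq2.5\times10^{-47}\,\mathrm{GeV}^4$ that of dark energy. We use $\hbar=c=1$ and signature $(-+++)$. The smallness of $\rho_{DE}$ compared with the expected mean energy of the vacuum is the cosmological constant problem [1].

Zeldovich [2] suggested that the mean energy vanishes and that what remains is the gravitational energy of the fluctuations, of order $Gm^6$ for particles of mass $m$. Santos [3] developed this idea within general relativity. He treated the Einstein equation as an operator equation with zero mean vacuum source, expanded it to order $G^2$, and found

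$$
\rho_{DE}\simeq140\,G\int_0^\infty C(r)\,r\,dr, \tag{2}
$$

where $C$ is the equal-time correlation of the energy density. The calculation keeps two components of the metric and two of the ten field equations, and the number 140 includes the logarithm of a cosmological distance. It also assumes that different fields cancel each other's singularities in $C$. A later version [4] likewise postulates a bounded $C$.

Other work has not determined the effect. Wang, Zhu and Unruh [5] use a restricted metric and a momentum cut-off $M$. Wang and Wang [6] have recently estimated the matter-induced terms in the volume-averaged Friedmann equations to be of order $G^2M^6$, leaving open their sum and the possibility of exact cancellations. Green and Wald [7] proved that small-scale inhomogeneities cannot imitate dark energy, but their theorem needs the weak energy condition [8], which vacuum fluctuations violate. The metric fluctuations induced at first order are well understood [9, 10]. Our subject is their effect at second order.

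We work under the physical hypotheses of [3], stated precisely in Sections 2 and 3. The relevant correlation turns out to be

$$
W(r)=\langle T_{\mu\nu}(x)T^{\mu\nu}(0)\rangle-\tfrac12\langle T(x)T(0)\rangle,\qquad T=T^\mu{}_\mu,\quad r^2=x^\mu x_\mu>0 . \tag{3}
$$

Three results will be proved.

**A.** *If the stress-energy tensor fluctuates at all, then $C(r)>0$ for every $r>0$ and $C(r)\geq c\,r^{-6}$ near $r=0$, with $c>0$. The integral in eq. (2) is therefore infinite.*

**B.** *The mean curvature at order $G^2$, defined by point splitting with no subtraction, is finite if*

$$
\int_0^\infty W r\,dr\ \text{ converges},\qquad \int_0^\infty W r^3dr=0,\qquad \int_0^\infty W r^5dr=0 . \tag{4}
$$

*It is then exactly the curvature due to a cosmological constant, with*

$$
\boxed{\ \rho_{DE}=-p_{DE}=-\pi G\int_0^\infty W(r)\,r\,dr\ } \tag{5}
$$

*Conditions (4) are also necessary, provided that $r^2W(r)$ is bounded from above or from below near $r=0$.*

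**C.** *Given any theory of the class defined in Section 2 and any real number $\rho_*$, one can add free fields of positive norm, heavier than any prescribed mass and with zero total zero-point energy, so that (4) holds and $\rho_{DE}=\rho_*$. In general the construction uses an infinite tower. If the given theory is conformal, or consists of finitely many free fields of spin at most one, then finitely many fields with four different masses suffice.*

We also give an explicit model, with finitely many fields and lightest mass $m$, in which

$$
\rho_{DE}=\frac{21(\ln2)^2}{128\pi^3}\,Gm^6 . \tag{6}
$$

Cancelling divergences among physical fields is an idea of Pauli. It has been applied to the mean vacuum energy and to the one-loop gravitational couplings [11]. Moments of a stress-energy correlation also appear in the Adler–Zee formula for the induced Newton constant [12]. The quantity studied here is of one order higher in $G$.

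## 2. Two-point correlations of the vacuum

Let $T_{\mu\nu}$ be the stress-energy operator of the quantum fields in Minkowski space, with its vacuum mean subtracted. Brackets denote vacuum expectations of symmetrized products. Positivity of the norm and of the energy, Poincaré invariance and conservation lead to the Källén–Lehmann representation [13, 9, 10]

$$
\langle T_{\mu\nu}(x)T_{\alpha\beta}(0)\rangle=\int\left[\tfrac15\,d\sigma_2(s)\,\Pi_{\mu\nu\alpha\beta}+\tfrac19\,d\sigma_0(s)\,P_{\mu\nu}P_{\alpha\beta}\right]D_s(x). \tag{7}
$$

The measures $\sigma_2$ and $\sigma_0$ are non-negative and polynomially bounded, and

$$
P_{\mu\nu}=\eta_{\mu\nu}-\frac{\partial_\mu\partial_\nu}{s},\qquad
\Pi_{\mu\nu\alpha\beta}=\tfrac12(P_{\mu\alpha}P_{\nu\beta}+P_{\mu\beta}P_{\nu\alpha})-\tfrac13P_{\mu\nu}P_{\alpha\beta},
$$

$$
D_s(x)=\int\frac{d^3k}{(2\pi)^3\,2k^0}\cos(k\cdot x),\qquad k^0=\sqrt{\mathbf k^2+s}.
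$$

We consider all theories in which eq. (7) holds with no weight at $s=0$ and with

$$
\int_0^1s^{-2}\,(d\sigma_2+d\sigma_0)<\infty . \tag{8}
$$

This includes every theory with a mass gap. It also includes conformal theories and massless free fields of spin at most one, whose measures are proportional to $s^2ds$.

We shall use $\Box D_s=sD_s$ and, at space-like separation $r$, the standard formulas

$$
D_s(r)=\frac{\sqrt s\,K_1(\sqrt s\,r)}{4\pi^2r}=\frac1{4\pi^2r}\int_{\sqrt s}^\infty\frac{\kappa\,e^{-\kappa r}}{\sqrt{\kappa^2-s}}\,d\kappa, \tag{9}
$$

$$
\int_0^\infty D_s(r)\,r^{2u-1}dr=\frac{4^u}{32\pi^2}\,\Gamma(u)\Gamma(u-1)\,s^{1-u},\qquad \mathrm{Re}\,u>1. \tag{10}
$$

Result A follows at once. Acting on $D_s$, the operator $P_{00}$ equals $-\nabla^2/s$. Hence

$$
C(r)=\langle T_{00}(0,\mathbf r)T_{00}(0)\rangle=\int d\nu(s)\,(\nabla^2)^2D_s(r),\qquad d\nu=s^{-2}\left(\tfrac2{15}d\sigma_2+\tfrac19d\sigma_0\right).
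$$

The Laplacian multiplies $e^{-\kappa r}/r$ by $\kappa^2$, so eq. (9) gives

$$
(\nabla^2)^2D_s(r)\geq\frac1{4\pi^2r}\int_{\sqrt s}^\infty\kappa^4e^{-\kappa r}d\kappa\geq\frac{6\,e^{-\sqrt s\,r}}{\pi^2r^6}.
$$

The measure $\nu$ is non-negative, and it is non-zero unless the correlation (7) vanishes. This proves A. No choice of fields or interactions can remove the singularity of $C$.

The function $W$ behaves differently. Contracting eq. (7) we get

$$
W(r)=\int d\sigma(s)\,D_s(r),\qquad \sigma=\sigma_2-\tfrac16\sigma_0 . \tag{11}
$$

Fluctuations of spin two and spin zero enter with opposite signs, so they can cancel without states of negative norm.

## 3. Mean curvature of a fluctuating space-time

We write the Einstein equation in terms of contravariant densities,

$$
\mathcal G^{\mu\nu}=8\pi G\,\mathcal T^{\mu\nu},\qquad \mathcal G^{\mu\nu}=\sqrt{-g}\,G^{\mu\nu}, \tag{12}
$$

where $\mathcal T^{\mu\nu}$ is $\sqrt{-g}$ times the full stress-energy tensor. As in [3], we make two hypotheses.

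The first is that eq. (12) holds between operators up to order $G^2$, with symmetric ordering, and that the metric fluctuations are those induced by matter. Thus $g_{\mu\nu}=\eta_{\mu\nu}+h^{(1)}_{\mu\nu}+h^{(2)}_{\mu\nu}+\dots$, with $h^{(n)}$ of order $G^n$, and $\mathcal T^{\mu\nu}=T^{\mu\nu}+O(G)$.

The second is that, to the same accuracy, the vacuum does not contribute to the mean source:

$$
\langle\mathcal T^{\mu\nu}\rangle=T^{\mu\nu}_{mat}=\mathrm{diag}(\rho_{mat},0,0,0). \tag{13}
$$

We count $\rho_{mat}$ as being of the same order as $\rho_{DE}$, so it does not affect $h^{(1)}$. In [3] this hypothesis is imposed on the mixed components $T^\mu{}_\nu$. We shall see that this choice depends on the gauge, whereas eq. (13) does not.

Expand $\mathcal G[\eta+h]=\mathcal G_1[h]+\mathcal G_2[h,h]+\dots$, where $\mathcal G_2$ is symmetric and bilinear. The product of operators in $\mathcal G_2$ is defined by displacing one factor through a space-like vector $\zeta$. We define $\mathcal R^{\mu\nu}(\zeta)$ by

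$$
\mathcal R^{\mu\nu}-\tfrac12\eta^{\mu\nu}\mathcal R^\alpha{}_\alpha=-\left\langle\mathcal G_2^{\mu\nu}\left[h^{(1)}(\cdot+\zeta),\,h^{(1)}\right]\right\rangle . \tag{14}
$$

The expectation of eq. (12) then reads

$$
R_1^{\mu\nu}\left[\langle h^{(2)}\rangle\right]=8\pi G\left(T^{\mu\nu}_{mat}-\tfrac12\eta^{\mu\nu}T_{mat}\right)+\lim_{\zeta\to0}\mathcal R^{\mu\nu}(\zeta), \tag{15}
$$

where $R_1$ is the linearized Ricci tensor. We call the mean curvature *finite* if the limit exists.

The argument has three steps:

1. We find the part of $\mathcal G_2$ that survives averaging, and calculate $\mathcal R^{\mu\nu}(\zeta)$ (Section 4).
2. We express it through $W$ and take the limit, which gives B (Section 5).
3. We construct fields that fulfil (4), which gives C (Section 6).

## 4. The Einstein equation to second order and its solution

In a translation-invariant state, the Fourier component $k$ of one factor in eq. (14) is paired with the component $-k$ of the other. For constant symmetric amplitudes $H,H'$ we claim that

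$$
\mathcal G_2^{\mu\nu}\left[He^{ik\cdot x},H'e^{-ik\cdot x}\right]=\tfrac14\left(E^{\mu\nu}-\tfrac12\eta^{\mu\nu}E^\alpha{}_\alpha\right), \tag{16}
$$

$$
E^{\mu\nu}=\epsilon^{\mu\alpha\beta\gamma}\epsilon^{\nu\alpha'\beta'\gamma'}k_\alpha k_{\alpha'}H_{\beta\beta'}H'_{\gamma\gamma'},
$$

where $\epsilon$ is the permutation symbol. The proof uses the averaged Lagrangian method [14] and the known double-$\epsilon$ form of the Fierz–Pauli Lagrangian (see, for instance, [15]).

Both sides of eq. (16) are homogeneous quadratic polynomials in $k$. Both are symmetric in $H,H'$, the left side because $\mathcal G_2$ is symmetric and the expression is even in $k$. It is therefore enough to take $k$ time-like and $H=H'$ real.

Consider the metric $g=\gamma+\varepsilon\sqrt2\,H\cos(k\cdot x)$, with $\gamma$ a constant Lorentzian metric, and let a bar denote the average over a period. The variation of $\sqrt{-g}R$ is $-\mathcal G^{\mu\nu}\delta g_{\mu\nu}$ plus a divergence. Hence

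$$
\overline{\mathcal G^{\mu\nu}}=-\frac{\partial}{\partial\gamma_{\mu\nu}}\,\overline{\sqrt{-g}R}, \tag{17}
$$

with $k_\mu$ and $H_{\mu\nu}$ held fixed.

Choose a $\gamma$-orthonormal frame in which $k=(\omega,\mathbf 0)$. The metric then depends on time only. Up to a total derivative, $\sqrt{-g}R$ equals $\sqrt{-g}\,[K_{ij}K^{ij}-(K^i{}_i)^2]$, where $K_{ij}=\frac12\partial_tg_{ij}$ to first order. The $\varepsilon^2$ coefficient of its average is $\frac14\omega^2(H_{ij}H_{ij}-H_{ii}H_{jj})$. In the same frame, for general $H'$,

$$
E^{0\mu}=0,\qquad E^{ij}=\omega^2\epsilon_{ikl}\epsilon_{jmn}H_{km}H'_{ln},\qquad E^{ii}=\omega^2(H_{ii}H'_{jj}-H_{ij}H'_{ij}). \tag{18}
$$

The coefficient is therefore $-\frac14(-\det\gamma)^{-1/2}\gamma_{\mu\nu}E^{\mu\nu}$. This expression is a scalar density, so it is valid in all linear frames. Since $E^{\mu\nu}$ does not contain $\gamma$, differentiation at $\gamma=\eta$ in eq. (17) proves eq. (16).

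There are two known special cases. For transverse traceless waves, eq. (16) gives Isaacson's tensor [16]. For static isotropic conformal fluctuations it gives the fluid with $p=-5\rho/3$ found in [8].

A fluctuating change of coordinates replaces $H_{\mu\nu}$ by $H_{\mu\nu}+k_\mu X_\nu+k_\nu X_\mu$. By antisymmetry, $E^{\mu\nu}$ does not change. Hence $\mathcal R^{\mu\nu}$ is invariant under gauge transformations generated by translation-covariant fields. At fixed $\zeta$ such a transformation shifts the mean metric by a constant, which has no curvature. The mean source in eq. (15) is thus invariant as well.

Averaged second-order equations with matter are in general gauge dependent [17], and the choice (12) is essential. Suppose that we average a density of weight $w$, with its first index lowered if $l_1=1$ and its second lowered if $l_2=1$, and with $l_i=0$ otherwise. At second order it differs from $\mathcal T^{\mu\nu}$ by

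$$
\tfrac12(w-1)\,h^\alpha{}_\alpha T^{\mu\nu}+l_1h^\mu{}_\alpha T^{\alpha\nu}+l_2h^\nu{}_\alpha T^{\mu\alpha}.
$$

Let $\Theta^{\mu\nu}$ be the amplitude of $T^{\mu\nu}$, so that $k_\mu\Theta^{\mu\nu}=0$. The gauge variation of this difference is

$$
(w-1)(k\cdot X)\,\Theta^{\mu\nu}+l_1k^\mu X_\alpha\Theta^{\alpha\nu}+l_2k^\nu X_\alpha\Theta^{\mu\alpha}.
$$

In the rest frame of $k$ the three terms occupy the space-space, time-space and space-time blocks. The sum vanishes for all $X$ and $\Theta$ only if $w=1$ and $l_1=l_2=0$, which is the choice (12).

We can now solve the equations. At first order, in harmonic gauge,

$$
h^{(1)}_{\mu\nu}=-16\pi G\,\Box^{-1}\left(T_{\mu\nu}-\tfrac12\eta_{\mu\nu}T\right).
$$

In the two-point function each $\Box^{-1}$ becomes $1/s$, and the result exists by eq. (8). In the rest frame of $k$ we have $\omega^2=s$ and $H_{ij}=-(16\pi G/s)(\Theta_{ij}-\frac12\delta_{ij}\Theta_{ll})$. Equation (18) gives

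$$
E^{ii}=-\frac{(16\pi G)^2}{s}\left(\Theta_{ij}\Theta'_{ij}-\tfrac12\Theta_{ii}\Theta'_{jj}\right).
$$

The bracket is the contraction that defines $W$, so its spectral measure is $\sigma$. The correlation (7) is rotation invariant in this frame. The expectation of $E^{\mu\nu}$ is therefore $\frac13P^{\mu\nu}$ times that of its trace. From eqs. (14) and (16) we obtain

$$
\mathcal R^{\mu\nu}(\zeta)=\frac{64\pi^2G^2}{3}\int\frac{d\sigma(s)}{s}\left(\eta^{\mu\nu}-\frac{\partial^\mu\partial^\nu}{s}\right)D_s(\zeta). \tag{19}
$$

For space-like $\zeta$ the integral converges absolutely, by eqs. (8) and (9).

## 5. Contribution of the fluctuations to the mean metric

Put $\zeta^\mu=rn^\mu$ with $n^\mu n_\mu=1$, and define

$$
F=\int\frac{d\sigma}{s}D_s,\qquad U=\int\frac{d\sigma}{s^2}D_s,\qquad M_j(r)=\int_r^\infty W(v)\,v^jdv\quad(j=1,3,5).
$$

On functions of $r$ we have $\Box=r^{-3}\partial_rr^3\partial_r$. Also $\Box F=W$ and $\Box U=F$, and

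$$
\partial^\mu\partial^\nu U=\tfrac14\eta^{\mu\nu}F+\left(n^\mu n^\nu-\tfrac14\eta^{\mu\nu}\right)Y,\qquad Y=F-\frac{4U'}{r}.
$$

For a single value of $s$ all these functions decay exponentially. Integrating inwards from infinity gives

$$
F=\frac1{2r^2}\int_r^\infty W(v)(v^2-r^2)\,v\,dv,\qquad U'=-\frac1{8r^3}\int_r^\infty W(v)(v^2-r^2)^2\,v\,dv .
$$

These identities may be integrated over $\sigma$. Fubini's theorem applies at large $s$ by exponential decay. At small $s$ it applies by eq. (8), because $\int_0^\infty D_sv^5dv=4/(\pi^2s^2)$. Equation (19) becomes

$$
\mathcal R^{\mu\nu}=16\pi^2G^2F\,\eta^{\mu\nu}-\frac{64\pi^2G^2}{3}\,Y\left(n^\mu n^\nu-\tfrac14\eta^{\mu\nu}\right), \tag{20}
$$

$$
F=\frac12\left(\frac{M_3}{r^2}-M_1\right),\qquad Y=\frac12\left(\frac{M_5}{r^4}-\frac{M_3}{r^2}\right). \tag{21}
$$

Suppose first that $M_1$ has a limit $M_1(0)$. Then $\int_0^rWv\,dv\to0$, and integration by parts gives

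$$
M_3(r)=M_3(0)+o(r^2),\qquad M_5(r)=M_5(0)+o(r^4). \tag{22}
$$

If (4) holds, it follows that $F\to-\frac12M_1(0)$ and $Y\to0$. For every direction $n$,

$$
\lim_{r\to0}\mathcal R^{\mu\nu}=-8\pi^2G^2M_1(0)\,\eta^{\mu\nu}=8\pi G\rho_{DE}\,\eta^{\mu\nu},
$$

with $\rho_{DE}$ given by eq. (5).

Conversely, suppose that $\mathcal R^{\mu\nu}$ has a limit along one direction. Its trace and traceless part show that $F$ and $Y$ have limits. Equation (21) implies $(r^2F)'=-rM_1$, so for any $\lambda>1$

$$
\int_r^{\lambda r}M_1(v)\,v\,dv=r^2\left[F(r)-\lambda^2F(\lambda r)\right].
$$

Thus the mean of $M_1$ over $[r,\lambda r]$, with weight $v$, tends to $-2F(0)$. Assume that $r^2W\geq-b$ near zero, with $b\geq0$; the case of an upper bound follows by changing signs. For $v$ in that interval,

$$
M_1(\lambda r)-b\ln\lambda\leq M_1(v)\leq M_1(r)+b\ln\lambda .
$$

Averaging, and letting first $r\to0$ and then $\lambda\to1$, shows that $M_1\to-2F(0)$. Equation (22) now applies. Boundedness of $F$ requires $M_3(0)=0$, and boundedness of $Y$ then requires $M_5(0)=0$. This completes the proof of B.

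When (4) holds, eq. (15) is solved by the mean metric

$$
ds^2=-\left[1+\frac{8\pi G}3\left(\tfrac12\rho_{mat}-\rho_{DE}\right)\ell^2\right]dt^2+\left[1+\frac{8\pi G}3(\rho_{mat}+\rho_{DE})\,\ell^2\right]d\ell^2+\ell^2d\Omega^2 .
$$

This is the universe of eq. (1) at distances $\ell$ small compared with the Hubble radius.

The sum rules force a non-zero $W$ to change sign at least twice. Otherwise $Wr^3(r^2-r_0^2)$ would have constant sign for some $r_0\geq0$, while its integral vanishes. By eq. (11), both $\sigma_0$ and $\sigma_2$ must then be present. In particular, fields with a traceless stress-energy tensor never give a finite result by themselves.

For example, the electromagnetic field has $W=12/(\pi^4r^8)$, as found below. Equation (20) gives

$$
\mathcal R^{\mu\nu}=\frac{16G^2}{\pi^2r^6}\left(\eta^{\mu\nu}-2n^\mu n^\nu\right).
$$

This has the sixth-power divergence estimated in [6], and it is not proportional to the metric.

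## 6. Quantum fields that give a finite dark energy

*Free fields.* It is shown in the Appendix that a free field of mass $m$ has

$$
\frac{d\sigma}{ds}=\frac1{192\pi^2}\sqrt{1-\frac{4m^2}s}\,\left(As^2+Bm^2s+12Nm^4\right),\qquad s>4m^2, \tag{23}
$$

with the following coefficients. For a scalar with curvature coupling $\xi$ we write $y=1-6\xi$.

| Field | $A$ | $B$ | $N$ |
|---|---|---|---|
| Real scalar | $1-y^2$ | $-8-4y$ | $1$ |
| Majorana fermion | $3$ | $-6$ | $-2$ |
| Massive vector | $12$ | $60$ | $3$ |

The photon has $m=0$ and $A=12$. The coefficients of independent fields add, and $N$ counts Bose states minus Fermi states.

Call a *multiplet* a set of one massive vector, four Majorana fermions and five real scalars, all of the same mass. This is the field content of a massive $\mathcal N=4$ vector multiplet. We choose the scalar couplings $y=(a,-a,-1-b,0,0)$, which gives

$$
A=28-2a^2-2b-b^2,\qquad B=4b,\qquad N=0 . \tag{24}
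$$

Its zero-point energy vanishes mode by mode. As $a$ and $b$ range over the real numbers, $(A,B)$ covers a neighbourhood of the origin. With enough copies we can therefore obtain any real pair $(A,B)$ at any mass, with $N=0$.

*The conditions in terms of masses.* Take finitely many free fields, with non-zero masses $m_j$ and total coefficients $A_j,B_j,N_j$. By eqs. (9) and (23), the massless fields contribute $A_*/(\pi^4r^8)$ to $W$, where $A_*$ is their total $A$. A conformal theory contributes a term of the same form.

For the massive part $W_m$, eq. (10) and Euler's beta integral give, for $\mathrm{Re}\,u>4$,

$$
\int_0^\infty W_m(r)\,r^{2u-1}dr=Z(u)\Phi(u),\qquad Z(u)=\frac{\Gamma(u)\Gamma(u-1)\Gamma(u-4)}{48\pi^{7/2}\,\Gamma(u-\frac52)}, \tag{25}
$$

$$
\Phi(u)=\sum_jm_j^{8-2u}\left[A_j+\frac{B_j}4\,\frac{u-4}{u-\frac52}+\frac{3N_j}4\,\frac{(u-4)(u-3)}{(u-\frac52)(u-\frac32)}\right]. \tag{26}
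$$

In the half-plane $\mathrm{Re}\,u>0$, the function $Z$ has simple poles at $u=4,3,2$ and a double pole at $u=1$, where

$$
Z(u)\sim-\frac1{384\pi^4(u-1)^2}.
$$

Its zeros cancel the poles of $\Phi$, and $Z\Phi$ decays exponentially in vertical strips. In the inversion formula $W_m=(\pi i)^{-1}\int Z\Phi\,r^{-2u}du$ we may thus move the contour to $\mathrm{Re}\,u=\frac12$. This yields

$$
W(r)=\frac{a_1}{r^8}+\frac{a_2}{r^6}+\frac{a_3}{r^4}+\frac{a_4+a_5\ln r}{r^2}+O(r^{-1}), \tag{27}
$$

with $a_1=(A_*+\Phi(4))/\pi^4$.

The first condition in (4) holds exactly when all the $a_i$ vanish. This means $\Phi(4)=-A_*$ and $\Phi(3)=\Phi(2)=\Phi(1)=\Phi'(1)=0$. In that case the full $W$ is given by the inversion integral along any line in $0<\mathrm{Re}\,u<4$, so its Mellin transform in that strip is $Z\Phi$. The three integrals in (4) are the values of $Z\Phi$ at $u=1,2,3$. Hence (4) and (5) become

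$$
\Phi(4)=-A_*,\qquad \Phi(u)=\Phi'(u)=0\quad(u=1,2,3),\qquad \rho_{DE}=\frac{G\,\Phi''(1)}{768\pi^3}. \tag{28}
$$

*An explicit model.* Take eight multiplets with $m_j^2=2^jm^2$ and $b_j=0$, for $j=0,\dots,7$. Define the $A_j$ by

$$
\sum_{j=0}^7A_jx^j=q(x)=(x-1)\left(1-\frac x2\right)^2\left(1-\frac x4\right)^2\left(1-\frac x8\right)^2 .
$$

We have $|A_j|\leq|q(-1)|<9$, so the couplings $a=\sqrt{14-A_j/2}$ required by eq. (24) are real. Now $\Phi(u)=m^{8-2u}q(2^{4-u})$. It has a simple zero at $u=4$ and double zeros at $u=3,2,1$, and $\Phi''(1)=126(\ln2)^2m^6$. Equation (28) gives eq. (6), that is $\rho_{DE}\simeq2.5\times10^{-3}\,Gm^6$. The observed value corresponds to $m\simeq0.1$ GeV.

*Four masses.* Consider any theory whose $W$ has an expansion (27). Each $M_j(r)$ is then a sum of negative powers and logarithms of $r$, a constant $\mu_j$, and terms that vanish with $r$. The eight numbers $(a_1,\dots,a_5,\mu_1,\mu_3,\mu_5)$ depend linearly on $W$. To prove C for such a theory we must make $\mu_1=-\rho_*/(\pi G)$ and the other seven zero.

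Add multiplets at four arbitrary distinct masses. Their contribution to the eight numbers is a linear function of the eight parameters $A_j,B_j$. It is enough to show that this linear map is injective.

If the contribution vanishes, eq. (28) shows that

$$
\left(u-\tfrac52\right)\Phi(u)=\sum_jm_j^{8-2u}\left[A_j\left(u-\tfrac52\right)+\tfrac14B_j(u-4)\right] \tag{29}
$$

has zeros of order at least $1,2,2,3$ at $u=4,3,2,1$. But a non-zero sum of $n$ distinct real exponentials, each multiplied by a polynomial of degree at most one, has at most $2n-1$ real zeros counted with multiplicity. This follows from Rolle's theorem by induction on $n$ [18]. With $n=4$, eight zeros force all $A_j=B_j=0$. This proves C whenever eq. (27) holds, and in particular for free and conformal theories.

The number four is minimal in the following sense. Suppose that a free theory has $N_j=0$ at each non-zero mass and gives a finite result. Then (29) has at least six real zeros. With three or fewer masses it must vanish identically, so that $A_*=0$, $W=0$ and $\rho_{DE}=0$.

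*Arbitrary theories.* With interactions, eq. (27) need not hold. We show that a tower of multiplets always restores it. Choose the unit of mass so that the prescribed lower bound is less than $\frac12$, and split $\sigma$ at $s=1$.

By eq. (9), the part with $s\leq1$ contributes $\mathrm{const}/r^2+O(r^{-1})$ to $W$, which is of the form (27). For the part with $s>1$ define

$$
\chi(t)=384\pi\int_{1<s<t}\frac{d\sigma(s)}{s^{3/2}\sqrt{t-s}},\qquad f_u(t)=\left(\frac t4\right)^{4-u}.
$$

Since $|\sigma|$ is polynomially bounded, $\int_n^{n+1}|\chi|\,dt=O(n^p)$ for some integer $p\geq0$. For large $\mathrm{Re}\,u$, Fubini's theorem and the beta integral give

$$
\int_1^\infty\chi f_u''\,dt=384\,\pi^{3/2}\,4^{u-4}\,\frac{\Gamma(u-\frac52)}{\Gamma(u-4)}\int_{s>1}s^{1-u}d\sigma ,
$$

where primes denote derivatives in $t$. Comparison with eq. (10) shows that this part of $W$ has the Mellin transform $Z(u)\int_1^\infty\chi f_u''\,dt$.

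Put $L=p+6$, and let $I_nf$ be the polynomial of degree less than $L$ that agrees with $f$ at $t=n,\dots,n+L-1$. Collecting the values of $f$ at the integers defines real numbers $c_j=O(j^p)$ such that, for large $\mathrm{Re}\,u$,

$$
\sum_{n\geq1}\int_n^{n+1}\chi\,(I_nf_u)''\,dt=\sum_{j\geq1}c_jf_u(j).
$$

Add multiplets with $4m_j^2=j$, total $A_j=-c_j$ and $B_j=0$. By eq. (24) this takes $O(j^p)$ multiplets at level $j$, with uniformly bounded couplings. The measures $\sigma_2$ and $\sigma_0$ remain non-negative and polynomially bounded, and eq. (8) still holds.

Together, the tower and the part with $s>1$ have the Mellin transform $Z\Psi$, where

$$
\Psi(u)=\sum_{n\geq1}\int_n^{n+1}\chi\,(f_u-I_nf_u)''\,dt .
$$

Interpolation reproduces polynomials of degree less than $L$. By Taylor's theorem we therefore have, on $[n,n+1]$ and for $u$ in any vertical strip,

$$
|(f_u-I_nf_u)''|\leq\mathrm{const}\cdot\sup_{[n,n+L]}|f_u^{(L)}|\leq\mathrm{const}\cdot(1+|u|)^L\,n^{4-L-\mathrm{Re}\,u}.
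$$

For $\mathrm{Re}\,u>0$ the terms of $\Psi$ are $O\big((1+|u|)^Ln^{-2}\big)$. So $\Psi$ is analytic there and grows at most polynomially in vertical strips. Moving the contour to $\mathrm{Re}\,u=\frac12$, as before, gives eq. (27). The addition of four more masses then completes the proof of C.

## 7. Conclusions

Under the hypotheses of [3], written in gauge-invariant form, the curvature induced by vacuum fluctuations at order $G^2$ is given by eqs. (20) and (21). It is controlled by the difference between the spin-two and spin-zero fluctuations. The energy density correlation alone cannot give a finite answer. When the sum rules (4) hold, the effect is exactly a cosmological constant, eq. (5), with no cut-off and no cosmological logarithm. Equation (6) realizes Zeldovich's estimate with fields of positive norm.

The induced density need not be positive. By result C, heavy fields can give it either sign and any magnitude, so it cannot be predicted from the light particles alone.

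These results do not solve the cosmological constant problem. The models of Section 6 are tuned and are not proposed as realistic. Intrinsic graviton fluctuations and higher orders in $G$ have not been included. Finally, eq. (13) is a hypothesis, which amounts to a choice of the bare cosmological constant. If it is dropped, eq. (5) gives the amount by which the effective dark energy exceeds the mean energy density of the vacuum.

## 8. Appendix. Spectral densities of free fields

The stress-energy tensor of a free field creates pairs from the vacuum. In the rest frame of a pair let the momenta be $\pm\mathbf p$, with $p^2=(s-4m^2)/4$, and let $\mathcal M_{ij}$ be the matrix element of $T_{ij}$. The time components vanish by conservation. For particles that are their own antiparticles, two-body phase space gives

$$
\frac{d\sigma}{ds}=\frac{\sqrt{1-4m^2/s}}{32\pi^2}\,S,\qquad S=\sum_{spins}\left(\mathcal M_{ij}\mathcal M_{ij}^*-\tfrac12|\mathcal M_{ii}|^2\right).
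$$

Thus $6S$ is the polynomial in eq. (23).

*Scalar.* From

$$
T_{\mu\nu}=\partial_\mu\phi\,\partial_\nu\phi-\tfrac12\eta_{\mu\nu}\left[(\partial\phi)^2+m^2\phi^2\right]+\xi(\eta_{\mu\nu}\Box-\partial_\mu\partial_\nu)\phi^2
$$

we get $\mathcal M_{ij}=2p_ip_j+(2\xi-\frac12)s\,\delta_{ij}$. Its traceless part has square $(s-4m^2)^2/6$, and its trace is $-(ys+2m^2)$. Hence

$$
6S=(s-4m^2)^2-(ys+2m^2)^2=(1-y^2)s^2-(8+4y)m^2s+12m^4 .
$$

For $y=1$ the two terms agree with the spectral densities in [10].

*Majorana fermion.* Up to a phase, $\mathcal M_{ij}=\frac12(p_iJ_j+p_jJ_i)$ with $J_i=\bar u\gamma_iv$. The spin sum is $\sum J_iJ_j^*=2s\,\delta_{ij}-8p_ip_j$. Therefore $\sum\mathcal M_{ij}\mathcal M_{ij}^*=p^2(2s+8m^2)$ and $\sum|\mathcal M_{ii}|^2=8m^2p^2$, which gives

$$
6S=3(s-4m^2)(s+2m^2)=3s^2-6m^2s-24m^4 .
$$

*Massive vector.* For a Proca field $V_\mu$ with electric and magnetic fields $\mathbf E,\mathbf B$,

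$$
T_{ij}=-E_iE_j-B_iB_j+m^2V_iV_j+\tfrac12\delta_{ij}\left[\mathbf E^2+\mathbf B^2-m^2(\mathbf V^2-V_0^2)\right].
$$

Take $\mathbf p$ along $z$ and put $\omega=\sqrt s/2$. A transverse mode has amplitudes $\mathbf V=\mathbf e$, $\mathbf E=i\omega\mathbf e$ and $\mathbf B=\pm i\mathbf p\times\mathbf e$. A longitudinal mode has $\mathbf V=(\omega/m)\hat{\mathbf z}$, $V^0=\pm p/m$, $\mathbf E=im\hat{\mathbf z}$ and $\mathbf B=0$. The nine pairs of polarizations give:

| Polarizations | Non-zero part of $\mathcal M_{ij}$ | Total contribution to $S$ |
|---|---|---|
| $xx,\ yy$ | $\mathrm{diag}(\pm s/2,\mp s/2,-2m^2)$ | $s^2+4m^4$ |
| $xy,\ yx$ | $\mathcal M_{xy}=\mathcal M_{yx}=s/2$ | $s^2$ |
| $xz,\ zx,\ yz,\ zy$ | $\mathcal M_{ez}=\mathcal M_{ze}=m\sqrt s$, with $e=x$ or $y$ | $8m^2s$ |
| $zz$ | $\mathrm{diag}(-s/2,-s/2,2m^2)$ | $2m^2s+2m^4$ |

Hence $6S=12s^2+60m^2s+36m^4$. For the photon only the first two rows occur, with $m=0$, and $6S=12s^2$.
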